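\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=green]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Microlocal multiplicities and the inverse $Z$-polynomial\\ of a matroid}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Wang computed the characteristic cycle of the intersection complex of a matroid Schubert variety. He conjectured that his formula for the multiplicities is nonnegative for every matroid, realizable or not. We prove this conjecture by inverting the Kazhdan-Lusztig function in the incidence algebra of the lattice of flats. We show that the multiplicity is the value at $1$ of a $\gamma$-positive polynomial whose linear coefficient is the beta invariant, and we determine when it vanishes. The same inversion expresses the inverse $Z$-polynomial of a matroid through the inverse Kazhdan-Lusztig polynomials of the matroid and its truncation. This proves the conjecture of Gao, Ruan and Xie that the inverse $Z$-polynomial is unimodal, together with its equivariant version.

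\medskip
\noindent\emph{AMS Classification 2020:} 05B35, 05A20, 32S60

\section{Introduction}

Elias, Proudfoot and Wakefield \cite{EPW} attached to every matroid $M$ a polynomial $P_M(t)$, which records the local intersection cohomology of a matroid Schubert variety when $M$ is realizable. Gao and Xie \cite{GX} inverted this invariant in the incidence algebra of the lattice of flats and obtained the inverse Kazhdan-Lusztig polynomial $Q_M(t)$. They observed that a computation involving $P_M(t)$ can become much simpler when it is first carried out on the inverse side. In this paper we settle two positivity conjectures, with proofs that use $Q_M(t)$. The first concerns characteristic cycles, and the second concerns the inverse $Z$-polynomial.

We begin with the definitions. All matroids are loopless, and we follow \cite{Oxley} for terminology. Let $M$ have ground set $E$, lattice of flats $L(M)$, characteristic polynomial $\chi_M(t)$ and M\"obius invariant $\mu(M)=\chi_M(0)$. For a flat $F$, we write $M|F$ for the restriction and $M/F$ for the contraction. The polynomials $P_M(t)$, $Z_M(t)$, $Q_M(t)$ and $Y_M(t)$ are equal to $1$ in rank zero. In rank $r>0$ they are determined by the following conditions; see \cite{PXY,BV,GX,FMSV}.
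\begin{itemize}
\item[($i$).] We have $\deg P_M(t)<r/2$, and
$Z_M(t)=\sum_{F\in L(M)}t^{\rk F}P_{M/F}(t)$
satisfies $t^rZ_M(t^{-1})=Z_M(t)$.
\item[($ii$).] We have $\sum_{F\in L(M)}(-1)^{\rk F}Q_{M|F}(t)P_{M/F}(t)=0$.
\item[($iii$).] We have $\sum_{F\in L(M)}(-1)^{\rk F}Y_{M|F}(t)Z_{M/F}(t)=0$.
\end{itemize}
Braden, Huh, Matherne, Proudfoot and Wang proved the following theorem, which we use throughout.

\begin{thm}[\cite{BHMPW}]\label{thm-bhmpw}
For every matroid $M$, the coefficients of $P_M(t)$ and $Q_M(t)$ are nonnegative. If a finite group $W$ acts on $M$, then the coefficients of the equivariant polynomial $Q^W_M(t)$ are honest representations of $W$.
\end{thm}

Suppose that $M$ is realized by a linear subspace of $\mathbb{C}^E$. The matroid Schubert variety is the closure of this subspace in $(\mathbb{P}^1)^E$. Wang \cite{Wang} showed that the cotangent space at the point $(\infty,\ldots,\infty)$ occurs in the characteristic cycle of its intersection complex with multiplicity
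\begin{align}\label{eq-wang}
m_M=(-1)^{\rk M}\sum_{F\in L(M)}2^{\rk F}\chi_{M|F}(1/2)\,P_{M/F}(1).
\end{align}
This number is called the microlocal multiplicity of $M$. It is nonnegative for complex realizable matroids, because the characteristic cycle of a perverse sheaf is effective. The sum \eqref{eq-wang} makes sense for every matroid, but its terms alternate in sign with the rank of $F$.

\begin{conj}[Wang \cite{Wang}]\label{conj-wang}
For every matroid $M$, we have $m_M\geq 0$.
\end{conj}

To prove this conjecture, we put a variable into \eqref{eq-wang}. Define
\begin{align}\label{eq-def-N}
N_M(t)=(-1)^{\rk M}\sum_{F\in L(M)}(1+t)^{\rk F}\chi_{M|F}\Big(\frac{t}{1+t}\Big)P_{M/F}(t),
\end{align}
so that $m_M=N_M(1)$. Let $\beta(M)=(-1)^{\rk M-1}\chi_M'(1)$ be the beta invariant of Crapo \cite{Crapo}. Our first result is stronger than Conjecture \ref{conj-wang}.

\begin{thm}\label{thm-micro}
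For every matroid $M$ of rank $r$, there are nonnegative integers $\gamma_j(M)$ such that
$$N_M(t)=\sum_{j=0}^{\lfloor r/2\rfloor}\gamma_j(M)\,t^j(1+t)^{r-2j}.$$
In particular $m_M\geq 0$. If $r\geq 2$, then $\gamma_0(M)=0$ and $\gamma_1(M)=\beta(M)$, and hence $m_M\geq 2^{r-2}\beta(M)$. Moreover, $m_M=0$ if and only if $M$ has a connected component of rank one.
\end{thm}

We turn to the inverse $Z$-polynomial $Y_M(t)$. It was introduced by Ferroni, Matherne, Stevens and Vecchi \cite{FMSV} and studied by Gao, Ruan and Xie \cite{GRX}, who conjectured that it is unimodal and log-concave. We state the first of these conjectures.

\begin{conj}[Gao, Ruan and Xie \cite{GRX}]\label{conj-grx}
For every matroid $M$, the coefficients of $Y_M(t)$ form a unimodal sequence.
\end{conj}

This was proved for sparse paving matroids in \cite{GRX}. Gao, Li and Xie \cite{GLX} proved an equivariant version for uniform and $q$-niform matroids. The unimodality of $Z_M(t)$ follows from the hard Lefschetz theorem of \cite{BHMPW}, but no corresponding graded space has been available for $Y_M(t)$; see \cite{BFMN}. Nor can unimodality be taken for granted in this theory, since Cheng and Liu \cite{CL} found matroids for which $P_M(t)$ is not unimodal.

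For $\rk M\geq 2$, let $TM$ denote the truncation of $M$. Its lattice of flats is obtained from $L(M)$ by removing the hyperplanes. Our second result identifies the successive differences of the coefficients of $Y_M(t)$.

\begin{thm}\label{thm-unimodal}
Let $M$ be a matroid of rank $r\geq 2$, and write
$$Q_M(t)+t\,Q_{TM}(t)=\sum_{j=0}^{\lfloor r/2\rfloor}g_jt^j.$$
Then
$$Y_M(t)=\sum_{j=0}^{\lfloor r/2\rfloor}g_j\,(t^j+t^{j+1}+\cdots+t^{r-j}).$$
Consequently $Y_M(t)$ is unimodal for every matroid $M$.
\end{thm}

The equivariant version is Theorem \ref{thm-equiv} below. We do not settle the log-concavity of $Y_M(t)$, which is discussed in Section \ref{sec-4}.

The two theorems are linked by an identity in the incidence algebra, and they bound $Y_M(t)$ from opposite sides. We write $\preceq$ for coefficientwise inequality.

\begin{cor}\label{cor-bounds}
For every matroid $M$ of rank $r$, we have
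$$|\mu(M)|\,(1+t+\cdots+t^r)\ \preceq\ Y_M(t)\ \preceq\ |\mu(M)|\,(1+t)^r$$
and
$$Q_M(t)\ \preceq\ (-1)^r(1+t)^r\chi_M\Big(\frac{t}{1+t}\Big).$$
\end{cor}

The proof of Theorem \ref{thm-micro} rests on the fact that the convolution of $N$ with $Q$ is an evaluation of the Tutte polynomial. We compare the deletion-contraction rule for this evaluation with the deletion formula for $Q_M(t)$ of Braden, Ferroni, Matherne and Nepal \cite{BFMN}, which builds on the work of Braden and Vysogorets \cite{BV}. The outcome is a recursion for $N_M(t)$ with no negative terms. Deducing $\gamma$-positivity from a recursion of this kind is an idea of Ferroni, Matherne, Stevens and Vecchi \cite{FMSV}, who applied it to $Z_M(t)$.

Section \ref{sec-2} contains the proofs of the results above. In Section \ref{sec-3} we compute $N_M(t)$ for matroids of small rank and for uniform matroids. Section \ref{sec-4} collects some remaining questions.

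\section{Inverting the Kazhdan-Lusztig function}\label{sec-2}

We first recall the Kazhdan-Lusztig-Stanley theory that we need. We then prove Theorems \ref{thm-micro} and \ref{thm-unimodal}, and finally add a group action.

\subsection{The incidence algebra}\label{sec-incidence}

Our references are \cite{Stanley,Proudfoot,GX}. We allow posets more general than lattices of flats, because they are needed in the equivariant case.

Let $L$ be a finite poset with least element $0$ and greatest element $1$. Let $\rho\colon L\to\mathbb{Z}$ be strictly increasing with $\rho(0)=0$, and put $\rho_{xy}=\rho(y)-\rho(x)$. The incidence algebra of $L$ consists of the families $f=(f_{xy})_{x\leq y}$ of polynomials in $\mathbb{Z}[t]$, with product
$$(fg)_{xz}=\sum_{x\leq y\leq z}f_{xy}\,g_{yz}.$$
We abbreviate $f_{01}$ to $f_L$. The families with $\deg f_{xy}\leq\rho_{xy}$ for all $x\leq y$ form a subalgebra. It has two commuting involutive automorphisms, given by
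$$\overline{f}_{xy}(t)=t^{\rho_{xy}}f_{xy}(t^{-1}),\qquad \widehat{f}_{xy}(t)=(-1)^{\rho_{xy}}f_{xy}(t).$$

Let $\zeta$ be the function all of whose values are $1$, and let $\mu=\zeta^{-1}$ be the M\"obius function. There is a unique $P$ such that $P_{xx}=1$, $\deg P_{xy}<\rho_{xy}/2$ for $x<y$, and
$$Z=\overline{\zeta}P$$
is fixed by the bar involution. It is the right Kazhdan-Lusztig-Stanley function of the kernel $\mu\overline{\zeta}$. Define $Q$ and $Y$ by
$$\widehat{Q}=P^{-1},\qquad \widehat{Y}=Z^{-1}.$$
By induction on $\rho_{xy}$, the function $Q$ satisfies the same degree bound as $P$. Inverting the relations $Z=\overline{\zeta}P$ and $\overline{Z}=Z$ gives
\begin{align}\label{eq-Y}
\widehat{Y}=\widehat{Q}\,\overline{\mu},\qquad \overline{Y}=Y.
\end{align}

Now take $L=L(M)$, with $\rho$ the rank function. The values of $P,Z,Q,Y$ on an interval $[F,G]$ are the polynomials of the same names for $(M|G)/F$. Define $\alpha$, $D$ and $N$ by
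$$\alpha_{FG}=(1+t)^{\rho_{FG}}\mu_{FG},\qquad \widehat{D}=\alpha\overline{\zeta},\qquad \widehat{N}=\widehat{D}P=\alpha Z.$$
Since $\chi_M(t)=\sum_F\mu_{\emptyset F}\,t^{\rk M-\rk F}$, the value of $D$ on the whole lattice is
\begin{align}\label{eq-D}
D_M(t)=(-1)^{\rk M}(1+t)^{\rk M}\chi_M\Big(\frac{t}{1+t}\Big).
\end{align}
Thus the value of $N$ on the whole lattice is the polynomial $N_M(t)$ of \eqref{eq-def-N}. All these polynomials depend only on the lattice of flats.

\begin{lem}\label{lem-inversion}
For every matroid $M$ of rank $r$, we have
\begin{align}
\sum_{F\in L(M)}N_{M|F}(t)\,Q_{M/F}(t)&=D_M(t),\label{eq-NQ}\\
\sum_{F\in L(M)}N_{M|F}(t)\,Y_{M/F}(t)&=|\mu(M)|\,(1+t)^r.\label{eq-NY}
\end{align}
\end{lem}

\begin{proof}
Multiply $\widehat{N}=\widehat{D}P$ on the right by $P^{-1}$, and $\widehat{N}=\alpha Z$ on the right by $Z^{-1}$. This gives $\widehat{N}\widehat{Q}=\widehat{D}$ and $\widehat{N}\widehat{Y}=\alpha$. Now apply the hat involution and use $(-1)^r\mu(M)=|\mu(M)|$.
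\end{proof}

\begin{lem}\label{lem-sum}
We have $N_{M_1\oplus M_2}(t)=N_{M_1}(t)N_{M_2}(t)$. If $M$ has rank zero, then $N_M(t)=1$. If $M$ has a connected component of rank one, then $N_M(t)=0$.
\end{lem}

\begin{proof}
The lattice of flats of a direct sum is the product of the two lattices. Both $\chi_M(t)$ and $P_M(t)$ are multiplicative on direct sums \cite[Proposition 2.7]{EPW}, so the sum \eqref{eq-def-N} factors. The rank zero case is clear. In rank one we have $\chi_M(t)=t-1$ and $P_M(t)=1$, so $N_M(t)=-(1-1)=0$.
\end{proof}

\subsection{Microlocal multiplicities}

Call an element $e$ of $M$ \emph{admissible} if $\{e\}$ is a flat and $e$ is not a coloop. In this case $M\setminus e$ and $M/e$ are loopless, of ranks $\rk M$ and $\rk M-1$. The identity $\chi_M=\chi_{M\setminus e}-\chi_{M/e}$ and \eqref{eq-D} give
\begin{align}\label{eq-D-del}
D_M(t)=D_{M\setminus e}(t)+(1+t)D_{M/e}(t).
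\end{align}
For admissible $e$, put
\begin{align*}
\cS(M)&=\{F\in L(M): e\notin F,\ F\cup e\in L(M)\},\\
\cT(M)&=\{G\in L(M): e\in G,\ G\setminus e\notin L(M)\}.
\end{align*}
Let $\tau(M)$ be the coefficient of $t^{(\rk M-1)/2}$ in $P_M(t)$ if $\rk M$ is odd, and let $\tau(M)=0$ otherwise. In the formulas below, every term containing a half-integer power of $t$ has a vanishing factor $\tau$.

\begin{thm}[Braden, Ferroni, Matherne and Nepal \cite{BFMN}]\label{thm-bfmn}
If $e$ is an admissible element of $M$, then
$$Q_M(t)=Q_{M\setminus e}(t)+(1+t)Q_{M/e}(t)-\sum_{G\in\cT(M)}\tau\big((M|G)/e\big)\,t^{(\rk G)/2}\,Q_{M/G}(t).$$
\end{thm}

This is the rule \eqref{eq-D-del} with a negative correction. By \eqref{eq-NQ}, the correction must be compensated in $N$, where it appears with a positive sign.

\begin{prop}\label{prop-deletion}
If $e$ is an admissible element of a matroid $M$ of rank $r$, then
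\begin{align}\label{eq-N-del}
N_M(t)={}&N_{M\setminus e}(t)+(1+t)N_{M/e}(t)\notag\\
&+\sum_{F\in\cS(M)}\tau\big(M/(F\cup e)\big)\,t^{(r-\rk F)/2}\,N_{M|F}(t).
\end{align}
\end{prop}

\begin{proof}
Let $\Delta(M)$ be the left side of \eqref{eq-N-del} minus the right side. We prove $\Delta(M)=0$ by induction on $|E|$. We omit the variable $t$ from the names of polynomials.

Write $\cS=\cS(M)$ and $\cT=\cT(M)$, and let $\cA$ be the set of flats $F$ such that $e\notin F$ and $F\cup e$ is not a flat. Then $L(M)$ is the disjoint union of
$$\cA,\qquad \cS,\qquad \{F\cup e:F\in\cS\},\qquad \cT.$$
Since $e$ is not a coloop, $E\in\cT$. We expand each term of \eqref{eq-D-del} by means of \eqref{eq-NQ}.

The flats of $M\setminus e$ are the members of $\cA\cup\cS$ and the sets $G\setminus e$ with $G\in\cT$. For $G\in\cT$, the element $e$ lies in the closure of $G\setminus e$, so $(M\setminus e)/(G\setminus e)=M/G$. Hence
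\begin{align}\label{eq-exp-del}
D_{M\setminus e}=\sum_{F\in\cA\cup\cS}N_{M|F}\,Q_{(M/F)\setminus e}+\sum_{G\in\cT}N_{(M|G)\setminus e}\,Q_{M/G}.
\end{align}

The flats of $M/e$ correspond to the flats of $M$ containing $e$. For $F\in\cS$, the element $e$ is a coloop of $M|(F\cup e)$, so $(M|(F\cup e))/e=M|F$. Hence
\begin{align}\label{eq-exp-con}
D_{M/e}=\sum_{F\in\cS}N_{M|F}\,Q_{M/(F\cup e)}+\sum_{G\in\cT}N_{(M|G)/e}\,Q_{M/G}.
\end{align}

For the same reason, Lemma \ref{lem-sum} gives $N_{M|(F\cup e)}=0$ for $F\in\cS$. Hence
\begin{align}\label{eq-exp-M}
D_M=\sum_{F\in\cA\cup\cS}N_{M|F}\,Q_{M/F}+\sum_{G\in\cT}N_{M|G}\,Q_{M/G}.
\end{align}

We now rewrite the factors $Q_{M/F}$ in the first sum of \eqref{eq-exp-M}. If $F\in\cA$, then $e$ is parallel to another element of $M/F$, and so $Q_{M/F}=Q_{(M/F)\setminus e}$. If $F\in\cS$, then $e$ is admissible in $M/F$, and $\cT(M/F)$ consists of the sets $G\setminus F$ with $F\subset G\in\cT$. In this case Theorem \ref{thm-bfmn} gives
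\begin{align*}
Q_{M/F}={}&Q_{(M/F)\setminus e}+(1+t)Q_{M/(F\cup e)}\\
&-\sum_{F\subset G\in\cT}\tau\big((M|G)/(F\cup e)\big)\,t^{(\rk G-\rk F)/2}\,Q_{M/G}.
\end{align*}
Substitute these expressions into \eqref{eq-exp-M}, and subtract \eqref{eq-exp-del} and $(1+t)$ times \eqref{eq-exp-con}. The left side vanishes by \eqref{eq-D-del}. On the right side, the terms containing $Q_{(M/F)\setminus e}$ or $Q_{M/(F\cup e)}$ cancel.

It remains to collect the coefficient of $Q_{M/G}$ for $G\in\cT$. The element $e$ is admissible in $M|G$, and $\cS(M|G)=\{F\in\cS:F\subset G\}$. So this coefficient is exactly $\Delta(M|G)$, and we obtain
$$\sum_{G\in\cT}\Delta(M|G)\,Q_{M/G}=0.$$
By induction, every term with $G\neq E$ is zero. The remaining term is $\Delta(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-micro}]
Let $C_r$ be the set of nonnegative integer combinations of the polynomials $t^j(1+t)^{r-2j}$ with $0\leq j\leq r/2$. It is closed under addition, and we have $(1+t)C_{r-1}\subseteq C_r$ and $t^iC_{r-2i}\subseteq C_r$.

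We prove three statements together by induction on $|E|$:
\begin{itemize}
\item[(a)] $N_M(t)\in C_r$;
\item[(b)] if $r\geq1$, then $N_M(0)=0$;
\item[(c)] if $r\geq2$, then the coefficient of $t$ in $N_M(t)$ is $\beta(M)$.
\end{itemize}
For $r=0$ we have $N_M(t)=1$. Deleting one of two parallel elements does not change the lattice of flats, so we may assume that $M$ is simple and $r\geq 1$. If every element is a coloop, then $N_M(t)=0$ by Lemma \ref{lem-sum}, and $\beta(M)=0$ for $r\geq2$. So all three statements hold in this case.

Otherwise $M$ has an admissible element $e$, and $r\geq 2$. The numbers $\tau$ in \eqref{eq-N-del} are nonnegative by Theorem \ref{thm-bhmpw}. By induction, every term on the right side of \eqref{eq-N-del} lies in $C_r$. This proves (a).

Every $F\in\cS(M)$ has rank less than $r$, so the sum over $\cS(M)$ has no constant term. The matroids $M\setminus e$ and $M/e$ have positive rank, so (b) follows by induction.

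A flat $F$ contributes to the linear coefficient of the sum over $\cS(M)$ only if $\rk F=r-2$ and $N_{M|F}(0)\neq0$. By (b), this happens only when $r=2$ and $F=\emptyset$. If $r\geq3$, the linear coefficient of $N_M(t)$ is therefore $\beta(M\setminus e)+\beta(M/e)$. If $r=2$, then $M/e$ has rank one, so $N_{M/e}(t)=0$ and $\tau(M/e)=1=\beta(M/e)$. The linear coefficient is then again $\beta(M\setminus e)+\beta(M/e)$. This sum equals $\beta(M)$, because $\chi_M=\chi_{M\setminus e}-\chi_{M/e}$. This proves (c).

Statements (a), (b) and (c) give the expansion in the theorem, with $\gamma_0(M)=0$ and $\gamma_1(M)=\beta(M)$ for $r\geq 2$. Setting $t=1$ gives both inequalities for $m_M$.

Finally, a connected matroid with at least two elements has positive beta invariant \cite{Crapo}. So $m_M>0$ whenever $M$ is connected of rank at least two. The criterion for $m_M=0$ now follows from Lemma \ref{lem-sum}.
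\end{proof}

\subsection{The inverse $Z$-polynomial}

We return to a general poset $L$ as in Section \ref{sec-incidence}, and assume $r=\rho(1)\geq2$. Let $H$ be the set of elements of rank $r-1$, which may be empty. Let $L'=L\setminus H$. We give the greatest element of $L'$ rank $r-1$ and leave all other ranks unchanged. If $L=L(M)$, then $L'=L(TM)$.

\begin{lem}\label{lem-trunc}
We have
$$Y_L=Q_L+t\,Q_{L'}+t\Big(\sum_{h\in H}Y_{0h}-Y_{L'}\Big).$$
\end{lem}

\begin{proof}
Let $X=\{x\in L:\rho(x)\leq r-2\}$, and let $\mu'$ be the M\"obius function of $L'$. For $x,y\in X$, the interval $[x,y]$ is the same in $L$ and in $L'$. The recursions for $\mu$ and $\mu'$ give
$$\mu'_{x1}=-\sum_{x\leq y\in X}\mu_{xy}=\mu_{x1}+\sum_{x\leq h\in H}\mu_{xh}\qquad(x\in X).$$
Applying \eqref{eq-Y} to $L'$, we get
\begin{align*}
t\,\widehat{Y}_{L'}={}&t\,\widehat{Q}_{L'}+\sum_{x\in X}\widehat{Q}_{0x}\,t^{r-\rho(x)}\mu_{x1}
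+\sum_{h\in H}\sum_{x<h}\widehat{Q}_{0x}\,t^{r-\rho(x)}\mu_{xh}.
\end{align*}
We evaluate the two sums by applying \eqref{eq-Y} to $L$. Since $\mu_{h1}=-1$ for $h\in H$, the first sum is
$$\widehat{Y}_L-\widehat{Q}_L+t\sum_{h\in H}\widehat{Q}_{0h}.$$
The second sum is $t\sum_{h\in H}(\widehat{Y}_{0h}-\widehat{Q}_{0h})$. Therefore
$$t\,\widehat{Y}_{L'}=t\,\widehat{Q}_{L'}+\widehat{Y}_L-\widehat{Q}_L+t\sum_{h\in H}\widehat{Y}_{0h}.$$
The poset $L'$ and the intervals $[0,h]$ have rank $r-1$, so multiplying by $(-1)^r$ gives the lemma.
\end{proof}

\begin{prop}\label{prop-primitive}
The polynomial $g(t)=Q_L+t\,Q_{L'}$ has degree at most $r/2$. If $g(t)=\sum_jg_jt^j$, then
$$Y_L=\sum_{j=0}^{\lfloor r/2\rfloor}g_j\,(t^j+t^{j+1}+\cdots+t^{r-j}).$$
\end{prop}

\begin{proof}
The first claim follows from $\deg Q_L<r/2$ and $\deg Q_{L'}<(r-1)/2$. Put $s(t)=\sum_{h\in H}Y_{0h}-Y_{L'}$. By \eqref{eq-Y}, we have $t^{r-1}s(t^{-1})=s(t)$ and $t^rY_L(t^{-1})=Y_L(t)$. Lemma \ref{lem-trunc} and its reversal are therefore
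$$Y_L=g(t)+t\,s(t),\qquad Y_L=t^rg(t^{-1})+s(t).$$
Subtracting $t$ times the second equation from the first gives
$$(1-t)Y_L=g(t)-t^{r+1}g(t^{-1})=\sum_jg_j\,(t^j-t^{r+1-j}).$$
Now divide by $1-t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unimodal}]
Apply Proposition \ref{prop-primitive} to $L=L(M)$. The numbers $g_j$ are nonnegative by Theorem \ref{thm-bhmpw}, applied to $M$ and $TM$. Hence the coefficients of $Y_M(t)$ weakly increase up to degree $\lfloor r/2\rfloor$, and they are symmetric about $r/2$. In ranks zero and one, $Y_M(t)$ is $1$ and $1+t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-bounds}]
By \eqref{eq-Y}, the coefficient of $t^r$ in $Y_M(t)$ is $|\mu(M)|$, and so is the constant term. The lower bound thus follows from Theorem \ref{thm-unimodal}. By Theorems \ref{thm-bhmpw}, \ref{thm-micro} and \ref{thm-unimodal}, all summands in \eqref{eq-NQ} and \eqref{eq-NY} have nonnegative coefficients. Keeping only the summand $F=\emptyset$ in each identity gives the two upper bounds.
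\end{proof}

\subsection{The equivariant inverse $Z$-polynomial}

Let a finite group $W$ act on $M$, and let $W_F$ be the stabilizer of a flat $F$. The equivariant polynomials $P^W_M$, $Z^W_M$, $Q^W_M$ and $Y^W_M$ have virtual representations of $W$ over $\mathbb{Q}$ as coefficients; see \cite{GPY,PXY,ProudfootEq,GLX}. They equal the trivial representation in rank zero. In positive rank they are determined by ($i$), ($ii$) and ($iii$), where products become tensor products and each sum $\sum_FV_F$ is replaced by
$$\sum_{[F]\in L(M)/W}\Ind_{W_F}^WV_F.$$

\begin{thm}\label{thm-equiv}
Let $W$ act on a matroid $M$ of rank $r\geq2$. For $0\leq j\leq r/2$, we have
$$[t^j]Y^W_M-[t^{j-1}]Y^W_M=[t^j]Q^W_M+[t^{j-1}]Q^W_{TM}.$$
In particular, this difference is an honest representation of $W$.
\end{thm}

\begin{proof}
We use the standard method of comparing characters. Fix $w\in W$. Let $L$ be the poset of flats fixed by $w$, and let $\rho$ be the restriction of the rank function of $M$. The character of $\sum_{[F]}\Ind_{W_F}^WV_F$ at $w$ is the sum of the characters of the $V_F$ at $w$ over $F\in L$.

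For $F\leq G$ in $L$, take the characters at $w$ of the four equivariant polynomials of $(M|G)/F$. By the preceding paragraph, the resulting four functions satisfy the conditions that define $P$, $Z$, $Q$ and $Y$ for the poset $L$ in Section \ref{sec-incidence}. By uniqueness, they are these functions. The same argument applies to $TM$, whose poset of fixed flats is $L'$.

Proposition \ref{prop-primitive} now shows that the two sides of the asserted identity have the same character at $w$. Since $w$ was arbitrary, the identity holds. The last claim follows from Theorem \ref{thm-bhmpw}.
\end{proof}

\section{Special matroids}\label{sec-3}

In this section we use the preceding results to evaluate $N_M(t)$ in two cases.

\subsection{Matroids of small rank}

Up to rank four, the microlocal multiplicity is determined by familiar invariants.

\begin{prop}\label{prop-small}
We have $m_M=\beta(M)$ in rank two, $m_M=2\beta(M)$ in rank three, and $m_M=4\beta(M)+Z_M(-1)$ in rank four.
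\end{prop}

\begin{proof}
In ranks two and three, Theorem \ref{thm-micro} gives $N_M(t)=\beta(M)t(1+t)^{r-2}$. In rank four it gives $N_M(t)=\beta(M)t(1+t)^2+\gamma_2(M)t^2$. At $t=-1$ the function $\alpha$ is the identity of the incidence algebra. So $\widehat{N}=\alpha Z$ yields $\gamma_2(M)=N_M(-1)=Z_M(-1)$.
\end{proof}

For example, let $M$ be the Fano matroid, which is not realizable over $\mathbb{C}$. Here $\beta(M)=3$, so $N_M(t)=3t(1+t)$ and $m_M=6$. We also have $Q_M(t)=8$ and $Q_{TM}(t)=6$, so Theorem \ref{thm-unimodal} gives $Y_M(t)=8+14t+14t^2+8t^3$. Each of the seven lines $F$ has $N_{M|F}(t)=t$, and \eqref{eq-NY} reads
$$(8+14t+14t^2+8t^3)+7t(1+t)+3t(1+t)=8(1+t)^3.$$

\subsection{Uniform matroids}

Let $U_{c,d}$ be the uniform matroid of rank $d$ on $c+d$ elements. Its restrictions to proper flats are boolean, so almost all terms of \eqref{eq-NQ} vanish. This reduction is the one used by Gao and Xie \cite{GX} for $Q_{U_{c,d}}(t)$.

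\begin{prop}\label{prop-uniform}
For $c\geq1$, $d\geq2$ and $1\leq j\leq d/2$, the coefficients of $t^j$ and $t^{d-j}$ in $N_{U_{c,d}}(t)$ are both equal to
$$\binom{c+d-j-1}{c-1}\binom{c+d-1}{j-1}.$$
\end{prop}

\begin{proof}
By Lemma \ref{lem-sum}, only $F=\emptyset$ and $F=E$ contribute to \eqref{eq-NQ}. Hence
$$N_{U_{c,d}}(t)=D_{U_{c,d}}(t)-Q_{U_{c,d}}(t).$$
The polynomial $D_M(t)$ equals $1$ for boolean matroids and for matroids of rank one. Induction with \eqref{eq-D-del} gives
$$D_{U_{c,d}}(t)=\sum_{i=0}^{d-1}\binom{c+i-1}{i}(1+t)^i.$$
For $0\leq k\leq d-1$, the coefficient of $t^k$ in this polynomial is
$$\binom{c+k-1}{k}\sum_{i=k}^{d-1}\binom{c+i-1}{c+k-1}=\binom{c+k-1}{k}\binom{c+d-1}{c+k}.$$
Since $\deg Q_{U_{c,d}}(t)<d/2$, this is also the coefficient of $t^k$ in $N_{U_{c,d}}(t)$ when $k\geq d/2$. Take $k=d-j$, and use the symmetry of $N_{U_{c,d}}(t)$ given by Theorem \ref{thm-micro}.
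\end{proof}

\section{Open problems}\label{sec-4}

The stronger conjecture of Gao, Ruan and Xie is not decided by our results.

\begin{conj}[\cite{GRX}]\label{conj-lc}
For every matroid $M$, the coefficients of $Y_M(t)$ form a log-concave sequence.
\end{conj}

Theorem \ref{thm-unimodal} turns this into a statement about the partial sums of the coefficients of $Q_M(t)+tQ_{TM}(t)$. In small rank these can be compared directly.

\begin{prop}
Conjecture \ref{conj-lc} holds for matroids of rank at most four.
\end{prop}

\begin{proof}
Write $Y_M(t)=\sum_jy_jt^j$. The $y_j$ are positive, symmetric and unimodal, which suffices in rank at most three. In rank four, the only further inequality needed is $y_1^2\geq y_0y_2$.

We may assume that $M$ is simple. Let it have $p$ points and $\ell$ lines. The truncation $TM$ has rank three and the same points and lines. The linear coefficient of $P_{TM}(t)$ is $\ell-p$ by \cite{EPW}, and by ($ii$) the linear coefficient of $Q_{TM}(t)$ is the same. Since $\deg Q_M(t)<2$, Theorem \ref{thm-unimodal} gives $y_2-y_1=\ell-p$. It also gives
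$$y_1-y_0\geq Q_{TM}(0)=|\mu(TM)|=\sum_{\rk F=2}(|F|-1)-p+1>\ell-p.$$
Hence $2y_1>y_0+y_2$, and so $y_1^2>y_0y_2$.
\end{proof}

The identity $y_2-y_1=\ell-p$ shows that, already in rank four, the unimodality of $Y_M(t)$ contains the de Bruijn-Erd\H{o}s inequality $\ell\geq p$.

For a complex realizable matroid, $N_M(1)$ is the dimension of a space of vanishing cycles. Our proof does not explain the grading in these terms.

\begin{prob}
Construct, for every matroid $M$, a natural graded vector space with Hilbert series $N_M(t)$. For complex realizable matroids, relate it to the vanishing cycles of the intersection complex.
\end{prob}

\begin{prob}
Find a combinatorial interpretation of the numbers $\gamma_j(M)$ that extends the equality $\gamma_1(M)=\beta(M)$.
\end{prob}

\begin{thebibliography}{99}

\bibitem{BFMN} T.~Braden, L.~Ferroni, J.~P.~Matherne and N.~Nepal, Inverse Kazhdan-Lusztig polynomials of matroids under deletion, arXiv:2510.01086.

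\bibitem{BHMPW} T.~Braden, J.~Huh, J.~P.~Matherne, N.~Proudfoot and B.~Wang, Singular Hodge theory for combinatorial geometries, J. Amer. Math. Soc.; arXiv:2010.06088.

\bibitem{BV} T.~Braden and A.~Vysogorets, Kazhdan-Lusztig polynomials of matroids under deletion, Electron. J. Combin. 27 (2020), P1.17.

\bibitem{CL} R.~Cheng and S.~Liu, Kazhdan-Lusztig polynomials of matroids need not be unimodal, arXiv:2607.24186.

\bibitem{Crapo} H.~H.~Crapo, A higher invariant for matroids, J. Combin. Theory 2 (1967), 406--417.

\bibitem{EPW} B.~Elias, N.~Proudfoot and M.~Wakefield, The Kazhdan-Lusztig polynomial of a matroid, Adv. Math. 299 (2016), 36--70.

\bibitem{FMSV} L.~Ferroni, J.~P.~Matherne, M.~Stevens and L.~Vecchi, Hilbert-Poincar\'e series of matroid Chow rings and intersection cohomology, Adv. Math. 449 (2024), 109733.

\bibitem{GLX} A.~L.~L.~Gao, Y.~Li and M.~H.~Y.~Xie, Equivariant inverse $Z$-polynomials of matroids, arXiv:2601.17314.

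\bibitem{GRX} A.~L.~L.~Gao, X.~Ruan and M.~H.~Y.~Xie, The inverse $Z$-polynomial of a matroid, preprint, 2025.

\bibitem{GX} A.~L.~L.~Gao and M.~H.~Y.~Xie, The inverse Kazhdan-Lusztig polynomial of a matroid, J. Combin. Theory Ser. B 151 (2021), 375--392.

\bibitem{GPY} K.~Gedeon, N.~Proudfoot and B.~Young, The equivariant Kazhdan-Lusztig polynomial of a matroid, J. Combin. Theory Ser. A 150 (2017), 267--294.

\bibitem{Oxley} J.~Oxley, Matroid Theory, second edition, Oxford University Press, 2011.

\bibitem{Proudfoot} N.~Proudfoot, The algebraic geometry of Kazhdan-Lusztig-Stanley polynomials, EMS Surv. Math. Sci. 5 (2018), 99--127.

\bibitem{ProudfootEq} N.~Proudfoot, Equivariant incidence algebras and equivariant Kazhdan-Lusztig-Stanley theory, Algebr. Comb. 4 (2021), 675--681.

\bibitem{PXY} N.~Proudfoot, Y.~Xu and B.~Young, The $Z$-polynomial of a matroid, Electron. J. Combin. 25 (2018), P1.26.

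\bibitem{Stanley} R.~P.~Stanley, Subdivisions and local $h$-vectors, J. Amer. Math. Soc. 5 (1992), 805--851.

\bibitem{Wang} Y.~Wang, Microlocal multiplicity of matroid Schubert varieties, preprint, 2024.

\end{thebibliography}

\end{document}
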